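\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Lst}{\mathcal{L}}
\newcommand{\pen}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hpi}{\hat\pi}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\supp}{\mathrm{supp}}

\title{Prize-Collecting Forest with Submodular Penalties:\\ A Short Proof of the 2-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
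\maketitle

\begin{abstract}
In the \emph{prize-collecting forest problem}, we buy edges of a graph and pay a submodular penalty for the family of cuts that they leave uncrossed.

Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi~\cite{PCF} obtained a 2-approximation for this problem by recursively running the primal-dual algorithm of Sharma, Swamy, and Williamson~\cite{SSW} and comparing its dual solution with an optimal forest.

We give a simpler proof of their theorem. Our algorithm solves the natural relaxation, rounds every positive penalty variable up to one, connects the remaining pairs by ordinary Steiner forest rounding, and repeats. The analysis uses no dual variables. It rests on one inequality, proved by a perturbation: rounding up the penalty variables raises the integer optimum by at most the additive integrality gap.
\end{abstract}

\section{Introduction}

Many network design problems ask for a cheap set of edges that crosses certain cuts of a graph. Their prize-collecting versions allow some cuts to stay uncrossed at a price. This paper concerns a general model of this kind, in which the price is a submodular function of the family of uncrossed cuts.

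The input is an undirected graph $G=(V,E)$ on $n$ vertices, edge costs $c:E\to\mathbb{R}_{\ge0}$, and a penalty function $\pi:2^{2^V}\to\mathbb{R}_{\ge0}$. For $F\subseteq E$, let $\pen(F)$ be the family of all $S\subseteq V$ such that no edge of $F$ has exactly one endpoint in $S$. The \emph{prize-collecting forest problem (PCF)} is to minimize
\[
\cost(F)=c(F)+\pi(\pen(F)),
\]
and we write $\OPT$ for the minimum. An oracle returns the penalty of any explicitly listed family. For all families $\A,\B\subseteq 2^V$ and sets $S_1,S_2\subseteq V$, the function $\pi$ satisfies:
\begin{itemize}
\item Empty set property: $\pi(\emptyset)=0$.
\item Submodularity: $\pi(\A\cup\B)+\pi(\A\cap\B)\le\pi(\A)+\pi(\B)$.
\item Monotonicity: $\pi(\A)\le\pi(\B)$ if $\A\subseteq\B$.
\item Union property: $\pi(\{S_1,S_2,S_1\cup S_2\})=\pi(\{S_1,S_2\})$.
\item Complementarity: $\pi(\{S_1,V\setminus S_1\})=\pi(\{S_1\})$.
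\end{itemize}
For running times we use the usual convention that costs and penalties are rational, and that the input size includes a bound on their encoding length.

The model is due to Sharma, Swamy, and Williamson~\cite{SSW}, who gave a primal-dual 3-approximation and an LP-rounding 2.54-approximation. Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi~\cite{PCF} lowered the factor to 2. To our knowledge, theirs is the only earlier proof of this bound.

Two special cases are relevant here. For Steiner forest, Agrawal, Klein, and Ravi~\cite{AKR} and Goemans and Williamson~\cite{GW} achieved factor 2 relative to the cut relaxation, and a smaller factor was reached only recently~\cite{SF}. For prize-collecting Steiner forest, the factor stood at 2.54~\cite{HJ} until Ahmadi et al.~\cite{PCSF} obtained 2 with the recursive scheme that they later extended to PCF.

Earlier LP-based algorithms for prize-collecting Steiner forest use threshold rounding, which goes back to Bienstock et al.~\cite{BGSW}, or iterative rounding~\cite{HN}. They compare their output with the value of the natural relaxation. Such a comparison cannot give factor 2, because K\"onemann et al.~\cite{KOPRSV} showed that the integrality gap is at least $9/4$. We use the natural relaxation nonetheless, and show that a large gap leaves room to pay more penalties and try again.

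\subsection{Overview of Contribution}

We give a new proof of the main theorem of~\cite{PCF}, with the same assumptions and guarantee.

\begin{theorem}\label{thm:main}
PCF admits a deterministic polynomial-time algorithm that returns a forest of cost at most $2\,\OPT$.
\end{theorem}

The subroutines are in Section~\ref{sec:sub} and the algorithm is in Section~\ref{sec:alg}. Section~\ref{sec:analysis} proves the guarantee (Theorem~\ref{thm:ratio}) and the running time (Theorem~\ref{thm:time}).

\paragraph{Our Iterative Algorithm.}
We maintain a family $\D$ of sets whose penalty we have decided to pay. In each round we solve the relaxation with the penalty variables of $\D$ fixed to one. The next family $\D'$ consists of all sets whose penalty variable is positive. Every other cut is fully covered by the edge variables, so what remains is a fractional Steiner forest, which we round. We return the best forest found in $n$ rounds.

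\paragraph{Analysis.}
Let $\OPT(\D)$ and $\LP(\D)$ be the integer and fractional optima when $\D$ must be paid for. The key inequality is
\[
\OPT(\D')-\OPT(\D)\;\le\;\OPT(\D)-\LP(\D).
\]
To prove it, we turn an optimal integer solution $a$ for $\D$ into an integer solution $b$ for $\D'$, and consider the reflection $2a-b$. It satisfies all constraints of the relaxation, except that some penalty variables equal $-1$. These variables are positive at the fractional optimum, so a short step from that optimum towards $2a-b$ is feasible. The step cannot decrease the objective, and this is the inequality. A short potential argument then gives the factor 2.

\paragraph{Relation to Earlier Proofs.}
Three ideas come from~\cite{PCSF,PCF}: committing to penalties round by round and keeping the best forest, deleting the optimal edges that cross a paid cut alone, and weighing the current forest against the remaining rounds. The relaxation is a form of the one in~\cite{SSW}, where it is also solved by the ellipsoid method, and we claim no novelty for Section~\ref{sec:sub}. What is new is taking the paid family to be the support of the fractional optimum, and the reflection argument that this choice permits.

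This removes most of the machinery in~\cite{PCF}. We need no dual growth with deactivation, tight families, parametric submodular minimization, or pruning along tight sets. The residual penalty functions and the separate dual estimates for each class of tight sets also disappear. The only outside results we use are the convexity of the Lov\'asz extension, minimum cut computation, and the ellipsoid method. Even the Steiner forest rounding is proved below. The gain is in the proof, and we do not claim a faster algorithm.

\subsection{Preliminaries}

\paragraph{Notation.}
For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one endpoint in $S$. For $x\in\mathbb{R}^E$, we write $c(x)=\sum_e c(e)x_e$ and $x(\delta(S))=\sum_{e\in\delta(S)}x_e$. The indicator vector of an edge set or family $X$ is $\one_X$.

A set \emph{separates} a pair of vertices if it contains exactly one of them, and a family separates the pair if one of its sets does. Not being separated by a family is an equivalence relation on $V$, whose classes we call the \emph{classes} of the family. The classes of $\pen(F)$ are the connected components of $(V,F)$.

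\paragraph{Properties of the Penalty.}
Monotonicity and submodularity give diminishing returns: for $\A\subseteq\B$ and $S\subseteq V$,
\begin{equation}\label{eq:dr}
0\le\pi(\B\cup\{S\})-\pi(\B)\le\pi(\A\cup\{S\})-\pi(\A).
\end{equation}
The union property and complementarity are used only in the next lemma, a restatement of the closure property in~\cite{SSW,PCF}.

\begin{lemma}\label{lm:pairs}
If a nonempty family $\B$ separates every pair that $\A$ separates, then $\pi(\A)\le\pi(\B)$. In particular, nonempty families with the same classes have the same penalty.
\end{lemma}
\begin{proof}
The set $S_1\cup S_2$ has marginal penalty zero over $\{S_1,S_2\}$, and $V\setminus S_1$ has marginal penalty zero over $\{S_1\}$. By~\eqref{eq:dr}, we can keep adding unions and complements of members to $\B$ without changing its penalty. This produces all unions of classes of $\B$. Each set in $\A$ is such a union, so monotonicity gives the claim.
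\end{proof}

\paragraph{The Lov\'asz Extension.}
For a nonnegative vector $z=(z_S)_{S\subseteq V}$, let $\supp(z)=\{S:z_S>0\}$ and
\[
\hpi(z)=\int_0^\infty\pi(\{S:z_S>t\})\,dt.
\]
This function is monotone, and $\hpi(\one_\A)=\pi(\A)$. Since $\pi$ is submodular and $\pi(\emptyset)=0$, a theorem of Lov\'asz~\cite{Lovasz} states that $\hpi$ is convex. It is also positively homogeneous, so
\begin{equation}\label{eq:convex}
\hpi(\alpha z+\beta z')\le\alpha\hpi(z)+\beta\hpi(z')\qquad\text{for all }z,z'\ge0\text{ and }\alpha,\beta\ge0.
\end{equation}
Finally, for $z\ge0$ and $\eps>0$,
\begin{equation}\label{eq:shift}
\hpi(z+\eps\one_\A)=\hpi(z)+\eps\pi(\A)\qquad\text{whenever }\supp(z)\subseteq\A.
\end{equation}
Indeed, the level set of $z+\eps\one_\A$ at $t$ is $\A$ for $t<\eps$, and is $\{S:z_S>t-\eps\}$ for $t\ge\eps$.

\section{Subroutines: A Relaxation and Its Rounding}\label{sec:sub}

We first define the problem in which a given family must be paid for, together with its relaxation.

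\begin{definition}
For a family $\D\subseteq2^V$ with $V\in\D$, let
\[
\OPT(\D)=\min_{F\subseteq E}\ c(F)+\pi(\D\cup\pen(F)).
\]
The \emph{relaxation for $\D$}, whose value is denoted by $\LP(\D)$, is
\begin{align*}
\text{minimize}\quad & c(x)+\hpi(z)\\
\text{subject to}\quad & x(\delta(S))+z_S\ge1 && \text{for all }S\subseteq V,\\
& z_S\ge1 && \text{for all }S\in\D,\\
& x\ge0,\quad z\ge0.
\end{align*}
\end{definition}

Since $V\in\pen(F)$ for every $F$, we have $\OPT(\{V\})=\OPT$. By Lemma~\ref{lm:pairs}, both $\pi(\D)$ and $\OPT(\D)$ depend only on the classes of $\D$.

\subsection{Solving the Relaxation}

For fixed $x\ge0$, the smallest feasible $z$ is the vector $z^x$ that equals $1$ on $\D$ and $\max\{0,1-x(\delta(S))\}$ on every other set $S$. Hence the relaxation amounts to minimizing $c(x)+g(x)$ over $x\ge0$, where
\[
g(x)=\hpi(z^x)=\int_0^1\pi\bigl(\D\cup\{S:x(\delta(S))<t\}\bigr)\,dt.
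\]
The family $\D$ may be exponentially large. We store a \emph{list} for it, meaning a nonempty subfamily with the same classes. The next proof applies Edmonds' greedy rule~\cite{Edmonds} to a few minimum cuts.

\begin{lemma}\label{lm:solve}
Given a list $\Lst$ for $\D$, we can compute in polynomial time a vector $x$ such that $(x,z^x)$ is optimal for the relaxation, and a list for $\supp(z^x)$ with at most $|\Lst|+n^2$ sets.
\end{lemma}
\begin{proof}
Take any sequence of sets $S_1,\dots,S_k$ with $k\le n^2$, and let $m_j\ge0$ be the marginal penalty of $S_j$ over $\Lst\cup\{S_1,\dots,S_{j-1}\}$. For $x\ge0$ and $0<t\le1$, monotonicity and~\eqref{eq:dr} give
\begin{equation}\label{eq:level}
\pi\bigl(\D\cup\{S:x(\delta(S))<t\}\bigr)
\ \ge\ \pi\bigl(\Lst\cup\{S_j:x(\delta(S_j))<t\}\bigr)
\ \ge\ \pi(\Lst)+\sum_{j:\,x(\delta(S_j))<t}m_j.
\end{equation}
Integrating over $t$ yields the affine lower bound
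\begin{equation}\label{eq:affine}
g(x)\ \ge\ \pi(\Lst)+\sum_{j=1}^k m_j\bigl(1-x(\delta(S_j))\bigr).
\end{equation}

Given $x\ge0$, we can find a sequence for which~\eqref{eq:affine} is tight. For each pair of vertices, compute one minimum cut separating it under capacities $x$. Keep the cuts of capacity below $1$, in nondecreasing order of capacity. The two families compared in the first inequality of~\eqref{eq:level} then separate the same pairs: those separated by $\Lst$ and those whose minimum cut is below $t$. By Lemma~\ref{lm:pairs}, that inequality is tight. The second is tight because the sum runs over a prefix of the sequence and telescopes. As all kept capacities are below $1$, integration gives equality in~\eqref{eq:affine}.

Thus $\{(x,\theta):x\ge0,\ \theta\ge g(x)\}$ is a polyhedron defined by finitely many inequalities of polynomial encoding length, and we have a polynomial-time separation oracle for it. Over any such polyhedron, the ellipsoid method minimizes a linear function exactly in deterministic polynomial time~\cite[Theorem~6.4.9]{GLS}. We minimize $c(x)+\theta$, which is bounded below by zero. For the resulting $x$, the case $t=1$ above shows that $\Lst$ together with the kept cuts is a list for $\supp(z^x)=\D\cup\{S:x(\delta(S))<1\}$.
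\end{proof}

\subsection{Connecting the Remaining Pairs}

The second subroutine is the classical Steiner forest algorithm~\cite{AKR,GW}, which involves no penalties. For completeness, we include its local-ratio proof, following Bar-Yehuda~\cite{BY}.

\begin{lemma}\label{lm:sf}
Let $R$ be a set of pairs of distinct vertices. Suppose that $x\ge0$ satisfies $x(\delta(S))\ge1$ for every $S$ separating a pair in $R$. Then we can compute in polynomial time a forest $F$ that connects all pairs in $R$ and has $c(F)\le2c(x)$.
\end{lemma}
\begin{proof}
We use induction on $|V|$, allowing parallel edges. If $R$ is empty, take $F=\emptyset$. Otherwise, let $T$ be the set of vertices occurring in $R$, and let $w(e)$ count the endpoints of $e$ in $T$. Then $w(x)=\sum_{v\in T}x(\delta(\{v\}))\ge|T|$, so $w\ne0$. Choose the largest $\lambda$ with $c'=c-\lambda w\ge0$. Contract an edge $e$ with $c'(e)=0$, discarding loops and pairs whose vertices are identified.

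The vector $x$ remains feasible, so induction gives a solution $F'$ with $c'(F')\le2c'(x)$. Let $F$ be an inclusion-minimal subset of $F'\cup\{e\}$ connecting all pairs in $R$. It is a forest whose leaves lie in $T$. Its non-isolated vertices have average degree less than $2$, and those outside $T$ have degree at least $2$. Hence $w(F)\le2|T|\le2w(x)$, and
\[
c(F)=c'(F)+\lambda w(F)\le2c'(x)+2\lambda w(x)=2c(x).
\]
There are fewer than $n$ levels of recursion, and each at most doubles the common denominator of the costs. The running time is therefore polynomial.
\end{proof}

\section{The 2-Approximation Algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} alternates between the two subroutines. The constraints of the relaxation ensure that $\D_0\subseteq\D_1\subseteq\dots\subseteq\D_n$.

\begin{algorithm}[ht]
\caption{Rounding up the penalties}\label{alg:main}
\textbf{Input:} A graph $G=(V,E)$, edge costs $c$, and an oracle for $\pi$.\\
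\textbf{Output:} A forest of cost at most $2\,\OPT$.
\begin{algorithmic}[1]
\State $\D_0\gets\{V\}$
\For{$i=0,\dots,n-1$}
  \State $(x,z)\gets$ an optimal solution of the relaxation for $\D_i$ \Comment{Lemma~\ref{lm:solve}}
  \State $\D_{i+1}\gets\supp(z)$
  \State $F_i\gets$ a forest with $c(F_i)\le2c(x)$ connecting each class of $\D_{i+1}$ \Comment{Lemma~\ref{lm:sf}}\label{line:round}
\EndFor
\State \Return a forest $F_i$ minimizing $\cost(F_i)$
\end{algorithmic}
\end{algorithm}

In Line~\ref{line:round}, we take $R$ to be the pairs not separated by $\D_{i+1}$. A set $S$ separating such a pair lies outside $\D_{i+1}$. It therefore has $z_S=0$ and $x(\delta(S))\ge1$, as Lemma~\ref{lm:sf} requires.

\section{Analysis of the Algorithm}\label{sec:analysis}

We begin by bounding the cost of the forest found in one round.

\begin{lemma}\label{lm:round}
For every round $i$, we have $\cost(F_i)\le2\,\LP(\D_i)-2\pi(\D_i)+\pi(\D_{i+1})$.
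\end{lemma}
\begin{proof}
Since $z\ge\one_{\D_i}$, we have $c(F_i)\le2c(x)=2\,\LP(\D_i)-2\hpi(z)\le2\,\LP(\D_i)-2\pi(\D_i)$. Every pair that $F_i$ leaves disconnected is separated by $\D_{i+1}$, so $\pi(\pen(F_i))\le\pi(\D_{i+1})$ by Lemma~\ref{lm:pairs}.
\end{proof}

The next lemma is the main step. It bounds the loss caused by committing to all fractional penalties.

\begin{lemma}\label{lm:reflect}
Let $(x,z)$ be optimal for the relaxation for $\D$, and let $\D'=\supp(z)$. Then
\[
\LP(\D)+\OPT(\D')\le2\,\OPT(\D).
\]
\end{lemma}
\begin{proof}
Let $F^*$ attain $\OPT(\D)$, and put
\[
\Q^*=\D\cup\pen(F^*),\qquad \Q'=\D'\cup\pen(F^*)\supseteq\Q^*.
\]
Obtain $F'$ from $F^*$ by deleting every edge $e$ such that $F^*\cap\delta(S)=\{e\}$ for some $S\in\D'$.

Suppose that two vertices are connected in $F^*$ but not in $F'$. A simple path between them in $F^*$ uses a deleted edge, and thus crosses the corresponding cut $\delta(S)$ exactly once. So the two vertices are separated by $\D'$. It follows that $\Q'$ separates every pair that $\D'\cup\pen(F')$ separates, and Lemma~\ref{lm:pairs} gives
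\begin{equation}\label{eq:new}
\OPT(\D')\le c(F')+\pi(\Q').
\end{equation}

Now reflect the new solution through the old one:
\[
\bar x=2\cdot\one_{F^*}-\one_{F'},\qquad \bar z=2\cdot\one_{\Q^*}-\one_{\Q'}.
\]
The vector $\bar x$ equals $2$ on deleted edges, $1$ on the other edges of $F^*$, and $0$ elsewhere. We have $\bar x(\delta(S))+\bar z_S\ge1$ for every $S$, by the following three cases.
\begin{center}
\begin{tabular}{lccl}
\toprule
Set & $\bar z_S$ & $\bar x(\delta(S))$ & Reason\\
\midrule
$S\in\Q^*$ & $1$ & $\ge0$ & $\bar x\ge0$\\
$S\notin\Q'$ & $0$ & $\ge1$ & $F^*$ crosses $S$\\
$S\in\Q'\setminus\Q^*$ & $-1$ & $\ge2$ & $F^*$ crosses $S$ at least twice, or once by a deleted edge\\
\bottomrule
\end{tabular}
\end{center}
Also $\bar z_S=1$ for $S\in\D$. The only constraints violated by $(\bar x,\bar z)$ are therefore $z_S\ge0$ for $S\in\Q'\setminus\Q^*$. These sets belong to $\D'$, where $z$ is strictly positive. Hence, for small enough $\eps\in(0,1)$, the point
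\[
(x^\eps,z^\eps)=(1-\eps)(x,z)+\eps(\bar x,\bar z)
\]
is feasible for the relaxation for $\D$. Since $\supp(z^\eps)\subseteq\Q'$, we obtain
\begin{align*}
\LP(\D)+\eps\,\OPT(\D')
&\le c(x^\eps)+\hpi(z^\eps)+\eps c(F')+\eps\pi(\Q') \tag{Feasibility and \eqref{eq:new}}\\
&=c(x^\eps+\eps\one_{F'})+\hpi(z^\eps+\eps\one_{\Q'}) \tag{By \eqref{eq:shift}}\\
&=c\bigl((1-\eps)x+2\eps\one_{F^*}\bigr)+\hpi\bigl((1-\eps)z+2\eps\one_{\Q^*}\bigr)\\
&\le(1-\eps)\,\LP(\D)+2\eps\,\OPT(\D). \tag{By \eqref{eq:convex}}
\end{align*}
Subtracting $(1-\eps)\,\LP(\D)$ and dividing by $\eps$ proves the lemma.
\end{proof}

The two lemmas combine to give the approximation guarantee.

\begin{theorem}\label{thm:ratio}
Algorithm~\ref{alg:main} returns a forest of cost at most $2\,\OPT$.
\end{theorem}
\begin{proof}
Let $\Phi_i=2\,\OPT(\D_i)-\pi(\D_i)$, so that $\Phi_0\le2\,\OPT$. By Lemmas~\ref{lm:round} and~\ref{lm:reflect},
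\[
\cost(F_i)\le4\,\OPT(\D_i)-2\,\OPT(\D_{i+1})-2\pi(\D_i)+\pi(\D_{i+1})=2\Phi_i-\Phi_{i+1}.
\]
The classes of $\D_{i+1}$ refine those of $\D_i$, and a partition of $V$ can be strictly refined at most $n-1$ times. So in some round the classes stay the same, and then $\Phi_{i+1}=\Phi_i$. For the first round $i$ with $\Phi_{i+1}\ge\Phi_i$, we conclude that
\[
\cost(F_i)\le\Phi_i\le\Phi_0\le2\,\OPT.\qedhere
\]
\end{proof}

It remains to check the running time.

\begin{theorem}\label{thm:time}
Algorithm~\ref{alg:main} can be implemented in deterministic polynomial time.
\end{theorem}
\begin{proof}
We store $x$ in place of $(x,z^x)$, and a list in place of each $\D_i$. By Lemma~\ref{lm:solve}, the lists have at most $1+n^3$ sets, and each relaxation is solved in polynomial time. The list for $\D_{i+1}$ determines its classes, so Line~\ref{line:round} takes polynomial time by Lemma~\ref{lm:sf}. Finally, Lemma~\ref{lm:pairs} lets us evaluate $\pi(\pen(F_i))$ by one oracle call on the components of $(V,F_i)$.
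\end{proof}

Theorems~\ref{thm:ratio} and~\ref{thm:time} together prove Theorem~\ref{thm:main}.

\end{document}
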